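\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\id}{{\rm id}}
\newcommand{\WAP}{{\rm WAP}}
\newcommand{\AP}{{\rm AP}}
\newcommand{\WB}{{\rm WAP}_{{\rm Bessel},\pi_u}}
\newcommand{\WE}{{\rm WAP}_{\rm ent}}
\newcommand{\vn}{\overline{\otimes}}

\begin{document}

\title[Weak almost periodicity without invariant means]{Weak almost periodicity without invariant means\\ over locally compact quantum groups}
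\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the space ${\rm WAP}(L^1(\mathbb G))$ of a locally compact quantum group need not admit an invariant mean. This settles a problem going back to Runde, answers a question of Daws, and disproves a conjecture of Faal, Ebrahimi Vishki and Khosravi. The obstruction is a central projection in the $C^*$-algebra ${\rm WAP}_{{\rm Bessel},\pi_u}(L^1(\mathbb G))$, and it can even be almost periodic. For a free product of two non-trivial unimodular discrete quantum groups, a mean exists if and only if both factors are groups. For the duals of $O_N^+$, $U_N^+$ and $S_N^+$, a mean exists if and only if the quantum group is amenable. We also prove a Ryll-Nardzewski theorem for all discrete quantum groups: the elements satisfying the double limit criterion for entangled states carry a unique invariant mean.
\end{abstract}
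\maketitle

\section{Introduction}

Let $\G$ be a locally compact quantum group, with Hopf-von Neumann algebra $(M,\Gamma)$ and convolution algebra $M_*=L^1(\G)$. An element of $M$ lies in $\WAP(M_*)$ when its translates by the unit ball of $M_*$ form a relatively weakly compact set. For a locally compact group $G$ one obtains the classical algebra $\WAP(G)$. By the theorem of Ryll-Nardzewski \cite{RN}, this algebra has a unique invariant mean, whether or not $G$ is amenable. Much of the classical theory rests on this fact, including the mean ergodic theorem for isometric representations on reflexive spaces. Whether $\WAP(M_*)$ has an invariant mean for every $\G$ has been open since Runde's study of this space \cite{Run09}; see the introduction of \cite{Kuz}.

A mean clearly exists when $\G$ is amenable, and this covers the Fourier algebras \cite{DR}. For general $\G$, Das and Daws \cite{DD} constructed a mean on the Eberlein algebra, the closure of the coefficients of unitary representations. Kuznetsova \cite{Kuz} extended their result to coefficients of certain representations on reflexive spaces. Daws \cite{Daws} proposed a $C^*$-subalgebra of $\WAP(M_*)$ as the quantum weakly almost periodic compactification, and asked whether it has an invariant mean \cite[Section~7]{Daws}. Faal, Khosravi and Ebrahimi Vishki \cite{FKV} showed that his two descriptions of this algebra can differ, and identified the smaller one with their $C^*$-algebra $\WB(M_*)$. In \cite{FVK} the same authors gave a criterion for the existence of a mean and conjectured that the algebra of Daws always satisfies it.

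We show that all these questions have a negative answer. Let $\G=\G_1*\G_2$ be a free product of non-trivial unimodular discrete quantum groups, where $\G_1$ is not a group. We construct a central projection $x\in\WB(M_*)$ and normal states $\mu_k,\mu_k'$ such that
\[
\|x\star\mu_k-1\|\longrightarrow0,
\qquad
\|x\star\mu_k'\|\longrightarrow0 .
\]
A left invariant mean would have to take both values $1$ and $0$ at $x$. Hence, among such free products, the Ryll-Nardzewski theorem holds for groups only. These counterexamples are regular, co-amenable and of Kac type. For suitable factors $x$ is almost periodic, so that von Neumann's mean on almost periodic functions has no quantum analogue either. We deduce that, for the duals of $O_N^+$, $U_N^+$ and $S_N^+$, the existence of a mean on $\WAP(M_*)$ is equivalent to amenability.

The reason for the failure is simple. In a group, a long word $w$ is cancelled by $w^{-1}$. In a discrete quantum group, the cancellation of $w$ against $\bar w$ takes place on a single entangled vector of $H_w\otimes H_{\bar w}$. The Banach algebra $M_*$ tests $\Gamma(x)$ only against product states, and in the unimodular case these give that vector weight at most $1/\dim w$. So the first letter of a long word is almost unaffected by multiplication on the right. We make this precise with the path cocycle of a quantum Bass-Serre tree. Such trees and path cocycles were introduced by Vergnioux \cite{Ver04,Ver12}, and related entanglement estimates for $O_N^+$ appear in \cite{BC}.

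This explanation suggests a remedy. For a discrete quantum group, we define $\WE(M_*)\subseteq\WAP(M_*)$ by imposing Grothendieck's double limit criterion on entangled states as well as on product states. We prove that $\WE(M_*)$ always has a unique invariant mean. This space contains the spaces of Das-Daws and Kuznetsova and Runde's completely almost periodic elements \cite{Run11}. It equals $\WAP(M_*)$ whenever $M$ is subhomogeneous, in particular for discrete groups. We do not know whether this positive result extends beyond discrete quantum groups.

Section 2 fixes the notation, and Section 3 gives a sufficient condition for membership in $\WB(M_*)$. The counterexamples are constructed in Section 4 and transferred to $O_N^+$, $U_N^+$ and $S_N^+$ in Section 5. Section 6 contains the positive theorem.

\section{Preliminaries}

\subsection{Discrete quantum groups}

We refer to \cite{NT} for the following facts. Let $\G$ be a discrete quantum group, and let $\A$ be the Hopf $*$-algebra of matrix coefficients of its compact dual $\widehat\G$. Representations $v\in B(H_v)\otimes\A$ of $\widehat\G$ are always finite-dimensional and unitary, and $v\otimes w=v_{13}w_{23}$. With $w$ running through the irreducible representations up to equivalence,
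\[
M=L^\infty(\G)=\prod_wB(H_w),
\qquad
M_*=L^1(\G)=\ell^1\text{-}\bigoplus_wB(H_w)^* .
\]
Each $y\in M$ determines an operator $y_v\in B(H_v)$ for every representation $v$, in such a way that $Ty_v=y_wT$ for every intertwiner $T:H_v\to H_w$. The co-multiplication is given by $\Gamma(y)_{v,w}=y_{v\otimes w}$, and $\mu\star\nu=(\mu\otimes\nu)\circ\Gamma$. The counit $\epsilon$ is the unit of $M_*$, and $\mu\mapsto\mu(1)$ is a character. We write $P$ for the set of normal states of $M$.

Inner products are linear in the first variable. We identify $(\omega_{\xi,\eta}\otimes\id)(v)\in\A$ with the functional
\[
\omega^v_{\xi,\eta}(y)=\langle y_v\xi,\eta\rangle\qquad(y\in M).
\]
Every element of $\A$ has this form, and $\A$ becomes the dense subalgebra of finitely supported functionals in $M_*$. We denote its involution by $\sharp$. If $\pi$ is a unital $*$-representation of $\A$, then each $(\id\otimes\pi)(w)$ is unitary, so $\pi$ extends to a contractive homomorphism on $M_*$.

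The quantum group $\G$ is a group exactly when $M$ is commutative. It is \emph{unimodular} if, for every $v=[v_{ij}]$, the matrix $\bar v=[v_{ij}^\sharp]$ is a unitary representation on $\overline{H_v}$. In that case $(\omega^v_{\xi,\eta})^\sharp=\omega^{\bar v}_{\bar\xi,\bar\eta}$, and $\sharp$ is isometric. The opposite quantum group is obtained by composing $\Gamma$ with the flip.

\subsection{Free products}

Let $\G_1,\G_2$ be discrete quantum groups with Hopf $*$-algebras $\A_1,\A_2$. The Hopf $*$-algebra of $\G=\G_1*\G_2$ is the unital algebraic free product $\A_1*\A_2$. A \emph{letter of type $i$} is a non-trivial irreducible representation of $\widehat{\G_i}$, taken up to equivalence. A \emph{word} is a finite sequence $w=w_1\cdots w_m$ of letters of alternating types, identified with $w_1\otimes\dots\otimes w_m$. The empty word is the trivial representation.

By Wang's theorem \cite{Wang95}, the words form a complete list of pairwise inequivalent irreducible representations of $\widehat\G$. The conjugate of $w$ is $\bar w_m\cdots\bar w_1$. If both factors are unimodular, so is $\G$. The opposite of $\G$ is the free product of the opposites of the factors, with all words reversed.

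\subsection{Weakly almost periodic functionals and invariant means}

For $y\in M$ and $\mu\in M_*$, put
\[
L_y(\mu)=y\star\mu=(\mu\otimes\id)\Gamma(y),
\qquad
R_y(\mu)=\mu\star y=(\id\otimes\mu)\Gamma(y).
\]
We have $y\in\WAP(M_*)$ if $L_y$, or equivalently $R_y$, is weakly compact, and $y\in\AP(M_*)$ if it is compact. By Grothendieck's criterion \cite{Gro}, $y\in\WAP(M_*)$ if and only if the two iterated limits of $(\mu_i\star\nu_j)(y)$ along free ultrafilters agree for all bounded sequences $(\mu_i),(\nu_j)$ in $M_*$.

Let $(\pi_u,H_u)$ be the universal representation of the $C^*$-algebra $M$. For $\zeta,\eta\in H_u$, put $\omega_{\zeta,\eta}=\langle\pi_u(\cdot)\zeta,\eta\rangle\in M^*$. A family $(\eta_i)_{i\in I}$ in $H_u$ is Bessel if $\delta_i\mapsto\eta_i$ defines a bounded operator $S_\eta:\ell^2(I)\to H_u$. Let $K_{I,1}(M)$ and $K_{1,I}(M)$ be the norm closures of the finitely supported columns and rows over $M$. According to \cite[Definition 3.4]{FKV}, an element $y\in\WAP(M_*)$ belongs to $\WB(M_*)$ if
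\begin{equation}\label{bessel}
[T(\omega_{\zeta,\eta_i})]_{i\in I}\in K_{I,1}(M),
\qquad
[T(\omega_{\eta_i,\zeta})]_{i\in I}\in K_{1,I}(M)
\end{equation}
for $T=L_y^{**}$ and $T=R_y^{**}$, every $\zeta\in H_u$, and every Bessel family $(\eta_i)$. This space is a unital $C^*$-algebra and an $M_*$-bimodule \cite[Theorem 3.5 and Remark 5.2]{FKV}.

A \emph{mean} on an $M_*$-sub-bimodule $C\subseteq M$ containing $1$ is a functional $m\in C^*$ with $\|m\|=m(1)=1$. It is \emph{left invariant} if $m(y\star\mu)=m(y)$, and \emph{right invariant} if $m(\mu\star y)=m(y)$, for all $y\in C$ and $\mu\in P$. It is \emph{invariant} if it has both properties. Passing to the opposite quantum group exchanges left and right invariance, and does not change $\AP(M_*)$, $\WAP(M_*)$ or $\WB(M_*)$.

\section{Product states and the Bessel conditions}

In this section $\G$ is any discrete quantum group. We show that the conditions \eqref{bessel} can be verified by approximation in a norm which involves only product states.

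\begin{definition}
For $X\in M\vn M$, put
\[
|X|=\sup\bigl\{(\mu\otimes\nu)(X^*X)^{1/2}:\mu,\nu\in P\bigr\}.
\]
Let $\mathcal S(M)$ be the linear space of all sums $\sum_ka_k\otimes b_k$ with $a_k,b_k\in M$ such that the finite partial sums of
$\sum_k(a_k^*a_k+a_ka_k^*+b_k^*b_k+b_kb_k^*)$ are bounded.
\end{definition}

The function $|\cdot|$ is a norm, and it can be computed with finitely supported states. To interpret the sums, write $M\vn M=\prod_wM\otimes B(H_w)$ and denote the components of $X$ by $X_{\cdot,w}$. For finite $F$ we have
\[
\Bigl\|\sum_{k\in F}a_k\otimes(b_k)_w\Bigr\|^2
\le\Bigl\|\sum_{k\in F}a_k^*a_k\Bigr\|\,\Bigl\|\sum_{k\in F}(b_kb_k^*)_w\Bigr\|.
\]
Since $H_w$ is finite-dimensional, $\sum_k(b_kb_k^*)_w$ converges in norm. Thus $\sum_ka_k\otimes b_k$ has bounded partial sums and converges in norm in each component.

\begin{proposition}\label{criterion}
Let $y\in\WAP(M_*)$ be self-adjoint. If $\Gamma(y)$ lies in the $|\cdot|$-closure of $\mathcal S(M)$, then $y\in\WB(M_*)$.
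\end{proposition}

\begin{proof}
For $X\in M\vn M$ and $\mu\in M^*$, define $T_X(\mu)\in M$ by $T_X(\mu)_w=(\mu\otimes\id)(X_{\cdot,w})$. Then $T_{\Gamma(y)}=L_y^{**}$, since both are weak$^*$ continuous maps $M^*\to M$ which extend $L_y$.

Fix $\zeta\in H_u$ and a Bessel family $(\eta_i)_{i\in I}$, and consider the seminorm
\[
N(X)=\sup\bigl\{\|(\pi_u\otimes\id)(X_{\cdot,w})(\zeta\otimes\xi)\|:
w\text{ irreducible},\ \xi\in H_w,\ \|\xi\|=1\bigr\}.
\]
The family $(T_X(\omega_{\zeta,\eta_i})_w\xi)_{i}$ is the image of $(\pi_u\otimes\id)(X_{\cdot,w})(\zeta\otimes\xi)$ under $S_\eta^*\otimes1$. So the column $[T_X(\omega_{\zeta,\eta_i})]_i$ has norm at most $\|S_\eta\|N(X)$. For $X=a\otimes b$ this column is $[\langle\pi_u(a)\zeta,\eta_i\rangle b]_i$, which lies in $K_{I,1}(M)$. It therefore lies in $K_{I,1}(M)$ for every $X$ in the $N$-closure $\mathcal C$ of the algebraic tensor product.

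Let $X=\sum_ka_k\otimes b_k\in\mathcal S(M)$. Norm convergence in each component allows us to apply $\pi_u\otimes\id$ term by term. Letting the row $[1\otimes(b_k)_w]$ act on the column $[\pi_u(a_k)\zeta\otimes\xi]$, we get
\[
N\Bigl(X-\sum_{k\in F}a_k\otimes b_k\Bigr)^2
\le\Bigl\|\sum_kb_kb_k^*\Bigr\|\sum_{k\notin F}\|\pi_u(a_k)\zeta\|^2 .
\]
The last series converges, because the partial sums of $\sum_ka_k^*a_k$ are bounded. Hence $\mathcal S(M)\subseteq\mathcal C$. Moreover, for every $X$ and every unit vector $\xi\in H_w$,
\[
\|(\pi_u\otimes\id)(X_{\cdot,w})(\zeta\otimes\xi)\|^2
=\omega_{\zeta,\zeta}\bigl((\id\otimes\omega^w_{\xi,\xi})(X^*X)\bigr)
\le\|\zeta\|^2|X|^2 .
\]
Thus $N\le\|\zeta\|\,|\cdot|$, and $\Gamma(y)\in\mathcal C$.

This proves the column condition for $L_y^{**}$. The flip preserves $\mathcal S(M)$ and $|\cdot|$, so the column condition also holds for $R_y^{**}$. Since $y=y^*$, both maps satisfy $T(\omega_{\eta,\zeta})=T(\omega_{\zeta,\eta})^*$, and the row conditions follow.
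\end{proof}

\section{Weakly almost periodic functionals on free products}\label{free}

Let $\G_1,\G_2$ be non-trivial unimodular discrete quantum groups, and let $\G=\G_1*\G_2$. We use the following notation.
\begin{itemize}
\item $\Lambda\subseteq\A_1$ is the group of one-dimensional representations of $\widehat{\G_1}$. Its elements are words of length at most one.
\item $Q$ is the set of letters of type $1$ and dimension at least $2$.
\item $n(w)$ is the number of letters of the word $w$ which lie in $Q$, counted with repetition. Thus $n(\bar w)=n(w)$ and $\dim w\ge2^{n(w)}$.
\item $p\in M$ is the central projection with $p_w=1$ exactly when $w\in\Lambda$.
\item $x\in M$ is the central projection with $x_w=1$ exactly when $w$ begins with a letter from $Q$.
\end{itemize}
Note that $Q$ is empty if and only if $\G_1$ is a group.

The first lemma constructs the quasi-regular representation associated with $\Lambda$ (compare \cite{Ver04}) and establishes the estimate on which the rest of the section depends.

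\begin{lemma}\label{decay}
The functional $\mu\mapsto\mu(p)$ is a state on $\A$. Let $(\pi,H,\Omega)$ be its GNS construction. For every word $w$ and every $\mu\in B(H_w)^*$,
\begin{equation}\label{decayeq}
\max\bigl\{\|\pi(\mu)\Omega\|,\|\pi(\mu)^*\Omega\|\bigr\}\le2^{(1-n(w))/2}\|\mu\|.
\end{equation}
If $\Lambda$ is trivial, the constant may be replaced by $(\dim w)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\mu=\omega^v_{\xi,\eta}\in\A$. Identify $H_v\otimes\overline{H_v}$ with $B(H_v)$, equipped with the Hilbert-Schmidt inner product, by sending $\xi\otimes\bar\eta$ to the rank one operator $\theta_{\xi,\eta}=\langle\cdot,\eta\rangle\xi$. Then $v\otimes\bar v$ acts by $T\mapsto v(T\otimes1)v^*$. The range of $p_{v\otimes\bar v}$ is therefore
\[
B=\operatorname{span}\{T\in B(H_v):v(T\otimes1)v^*=T\otimes g\text{ for some }g\in\Lambda\}.
\]
As $\Lambda$ is a group of unitaries, $B$ is a unital $*$-subalgebra. The orthogonal projection $p_{v\otimes\bar v}$ is thus the trace-preserving conditional expectation $E_B$, and
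\[
(\mu\star\mu^\sharp)(p)
=\langle p_{v\otimes\bar v}(\xi\otimes\bar\xi),\eta\otimes\bar\eta\rangle
=\operatorname{Tr}\bigl(E_B(\theta_{\xi,\xi})\theta_{\eta,\eta}\bigr)\ge0 .
\]
Since $\epsilon(p)=1$, we have a state. Its GNS representation is by bounded operators, because $\A$ is spanned by entries of unitary matrices.

Next, let $v=v'b$ be a word with last letter $b$. We claim that every non-empty word contained in $\bar v\otimes v$ begins and ends with a letter of the same type as $b$. Indeed, $\bar v\otimes v$ is the direct sum of $\bar b\otimes b$ and representations $\bar b\otimes z\otimes b$, where $z$ is a non-empty word contained in $\overline{v'}\otimes v'$. By induction on the length, $\bar bzb$ is a word, and the claim follows.

To prove \eqref{decayeq}, we may assume that $w=va$ has a last letter $a$, where $v$ may be empty. By convexity we may take $\mu=\omega^w_{\xi,\eta}$ with unit vectors $\xi,\eta$. The invariant vectors of $\bar v\otimes v$ are the multiples of
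\[
t=(\dim v)^{-1/2}\sum_i\bar e_i\otimes e_i,
\]
where $(e_i)$ is an orthonormal basis of $H_v$. Let $E$ be the projection onto $\mathbb Ct$. In $\bar w\otimes w=\bar a\otimes\bar v\otimes v\otimes a$, the kernel of $1\otimes E\otimes1$ is, by the claim, a direct sum of words $\bar aza$ of length at least $3$. None of these lies in $\Lambda$. Hence
\[
p_{\bar w\otimes w}\le1\otimes E\otimes1 .
\]
For $\alpha=\sum_i\alpha_i\otimes\bar e_i\in\overline{H_a}\otimes\overline{H_v}$ and $\beta=\sum_ie_i\otimes\beta_i\in H_v\otimes H_a$, the Cauchy-Schwarz inequality gives
\[
\|(1\otimes E\otimes1)(\alpha\otimes\beta)\|
=(\dim v)^{-1/2}\Bigl\|\sum_i\alpha_i\otimes\beta_i\Bigr\|
\le(\dim v)^{-1/2}\|\alpha\|\,\|\beta\|.
\]
Applying this to both $\bar\xi\otimes\xi$ and $\bar\eta\otimes\eta$, we obtain
\[
\|\pi(\mu)\Omega\|^2
=\langle p_{\bar w\otimes w}(\bar\xi\otimes\xi),p_{\bar w\otimes w}(\bar\eta\otimes\eta)\rangle
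\le(\dim v)^{-1}\le2^{1-n(w)} .
\]
If $\Lambda$ is trivial, then $p_{\bar w\otimes w}$ is the projection onto the invariant vectors of $\bar w\otimes w$, and the same computation gives the bound $(\dim w)^{-1}$. Replacing $\mu$ by $\mu^\sharp\in B(H_{\bar w})^*$ gives the estimates for $\pi(\mu)^*\Omega$.
\end{proof}

For $j\ge1$ we define normal $*$-homomorphisms $\sigma_j,\tau_j:M\to M$ as follows. If $n(w)<j$, put $\sigma_j(y)_w=\tau_j(y)_w=0$. Otherwise write $w=vaz$, where $a$ is the $j$-th letter of $w$ lying in $Q$, and put
\[
\sigma_j(y)_w=y_v\otimes1_a\otimes1_z,
\qquad
\tau_j(y)_w=y_{va}\otimes1_z .
\]
For $\mu\in M_*$, the functional $\mu\circ\sigma_j$ is supported on words with $n=j-1$, and $\mu\circ\tau_j$ on words with $n=j$. Since $M_*$ is an $\ell^1$-sum, Lemma~\ref{decay} yields
\begin{equation}\label{prefix}
\|\pi(\mu\circ\sigma_j)\Omega\|\le2^{(2-j)/2}\|\mu\|,
\qquad
\|\pi(\mu\circ\tau_j)\Omega\|\le2^{(1-j)/2}\|\mu\|.
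\end{equation}

\begin{lemma}\label{cocycle}
The formula
\begin{equation}\label{cdef}
c(\mu)=\sum_{j\ge1}\bigl(\pi(\mu\circ\sigma_j)-\pi(\mu\circ\tau_j)\bigr)\Omega
\end{equation}
defines a linear map $c:M_*\to H$ with $\|c\|\le9$. For $\mu,\nu\in M_*$,
\begin{equation}\label{cid}
c(\mu\star\nu)=\pi(\mu)c(\nu)+\nu(1)c(\mu),
\qquad
\langle c(\mu),\Omega\rangle=\mu(x).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{prefix}, the series converges and $\|c\|\le(\sqrt2+1)/(1-2^{-1/2})<9$.

Put $d(\mu)=\mu(1)\Omega-\pi(\mu)\Omega$ for $\mu\in\A_1$, and $d(\mu)=0$ for $\mu\in\A_2$. On each $\A_i$, the map
\[
\mu\longmapsto\begin{pmatrix}\pi(\mu)&d(\mu)\\0&\mu(1)\end{pmatrix}\in B(H\oplus\mathbb C)
\]
is a unital homomorphism. By the universal property of the free product, $d$ extends to a linear map on $\A$ which satisfies the first identity in \eqref{cid}. For $g\in\Lambda$, the unitary $\pi(g)$ satisfies $\langle\pi(g)\Omega,\Omega\rangle=1$, so $d(g)=0$.

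Let $w_1\cdots w_m$ be a word and let $\mu=\mu_1\star\dots\star\mu_m$ with $\mu_k\in B(H_{w_k})^*$. Then
\[
d(\mu)=\sum_{k=1}^m\mu_{k+1}(1)\cdots\mu_m(1)\,\pi(\mu_1\star\dots\star\mu_{k-1})\,d(\mu_k).
\]
The $k$-th term vanishes unless $w_k\in Q$. If $w_k$ is the $j$-th letter lying in $Q$, this term is the $j$-th term of \eqref{cdef}. Such products span $\A$, so $c=d$ on $\A$. The first identity follows by continuity.

Finally, $\langle c(\mu),\Omega\rangle=\sum_j\mu(\sigma_j(p)-\tau_j(p))$. In a decomposition $w=vaz$ with $a\in Q$, the word $va$ is not in $\Lambda$. The word $v$ is empty or ends with a letter of type $2$, so it lies in $\Lambda$ only if it is empty. Hence $\tau_j(p)=0$ for all $j$, $\sigma_j(p)=0$ for $j\ge2$, and $\sigma_1(p)=x$.
\end{proof}

\begin{theorem}\label{element}
The central projection $x$ has the following properties.
\begin{enumerate}[{\rm (i)}]
\item For every word $w$ and every $\mu\in B(H_w)^*$,
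\[
\|x\star\mu-\mu(x)1\|\le9\cdot2^{(1-n(w))/2}\|\mu\|.
\]
\item $x\in\WB(M_*)$.
\item Suppose that $\G_2$ is finite, that $\Lambda$ is trivial, and that $\widehat{\G_1}$ has finitely many irreducible representations of each dimension. Then $x\in\AP(M_*)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{cid}, for all $\mu,\nu\in M_*$ we have
\begin{equation}\label{key}
(\mu\otimes\nu)\bigl(\Gamma(x)-x\otimes1\bigr)=\langle c(\nu),\pi(\mu)^*\Omega\rangle .
\end{equation}
Thus $\|x\star\mu-\mu(x)1\|\le9\|\pi(\mu)^*\Omega\|$, and (i) follows from Lemma~\ref{decay}.

(ii) By \eqref{key}, the map $\nu\mapsto R_x(\nu)-\nu(1)x$ factors through the Hilbert space $H$. Hence $x\in\WAP(M_*)$. We verify the remaining hypothesis of Proposition~\ref{criterion}.

Let $(e_k)$ be an orthonormal basis of $H$, and define $a_k,b_k\in M$ by
\[
\mu(a_k)=\langle\pi(\mu)e_k,\Omega\rangle,
\qquad
\mu(b_k)=\langle\pi(\mu)\Omega,e_k\rangle .
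\]
The components $(a_k)_w$ and $(b_k)_w$ are the slices of the unitary $U=(\id\otimes\pi)(w)$ by $\omega_{e_k,\Omega}$ and $\omega_{\Omega,e_k}$. Therefore $\sum_ka_ka_k^*=\sum_kb_k^*b_k=1$. Their transposes are the same slices of the partial transpose of $U$ in the first leg. This partial transpose is $(\id\otimes\pi)(\bar w)^*$, which is unitary by unimodularity. Therefore also $\sum_ka_k^*a_k=\sum_kb_kb_k^*=1$. By Parseval's identity,
\[
\Gamma(p)=\sum_ka_k\otimes b_k\in\mathcal S(M).
\]

It follows that the projections $X_j=(\id\otimes\sigma_j)\Gamma(p)$ and $Y_j=(\id\otimes\tau_j)\Gamma(p)$ belong to $\mathcal S(M)$. By \eqref{cdef} and \eqref{key},
\begin{equation}\label{series}
\Gamma(x)=x\otimes1+\sum_{j\ge1}(X_j-Y_j),
\end{equation}
where the sum is finite in each component $M\otimes B(H_w)$. For $\mu,\nu\in P$, \eqref{prefix} gives
\[
(\mu\otimes\nu)(X_j^*X_j)=(\mu\otimes\nu)(X_j)
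=\langle\pi(\mu)\pi(\nu\circ\sigma_j)\Omega,\Omega\rangle\le2^{(2-j)/2}.
\]
So $|X_j|\le2^{(2-j)/4}$, and the same bound holds for $|Y_j|$. Since $|\cdot|$ is computed on finitely supported states, the tail of \eqref{series} after $J$ terms has $|\cdot|$-norm at most $2\sum_{j>J}2^{(2-j)/4}$. This tends to $0$, and Proposition~\ref{criterion} applies.

(iii) Under these hypotheses every letter of type $1$ has dimension at least $2$, and only finitely many words have dimension below a given bound. By \eqref{key} and the last assertion of Lemma~\ref{decay}, the restriction of $\mu\mapsto x\star\mu-\mu(x)1$ to $B(H_w)^*$ has norm at most $9(\dim w)^{-1/2}$. As $M_*$ is the $\ell^1$-sum of these finite-dimensional spaces, $L_x$ is a norm limit of finite rank operators.
\end{proof}

We can now state our main result.

\begin{theorem}\label{main}
Let $\G_1,\G_2$ be non-trivial unimodular discrete quantum groups, and let $\G=\G_1*\G_2$. The following are equivalent.
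\begin{enumerate}[{\rm (i)}]
\item $\G_1$ and $\G_2$ are groups.
\item $\WAP(L^1(\G))$ has an invariant mean.
\item $\WB(L^1(\G))$ has a left or a right invariant mean.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is the theorem of Ryll-Nardzewski, and (ii)$\Rightarrow$(iii) follows by restriction.

Suppose that (i) fails. After exchanging the factors, we may assume that $\G_1$ is not a group. Choose $a\in Q$ and a letter $b$ of type $2$. Let $\mu_k$ and $\mu_k'$ be any states supported on the words $(ab)^k$ and $(\bar b\bar a)^k$, respectively. Both words have $n=k$, while $\mu_k(x)=1$ and $\mu_k'(x)=0$. Theorem~\ref{element}(i) gives
\begin{equation}\label{twolimits}
\|x\star\mu_k-1\|\longrightarrow0,
\qquad
\|x\star\mu_k'\|\longrightarrow0 .
\end{equation}
By Theorem~\ref{element}(ii), $x\in\WB(M_*)$. A left invariant mean $m$ on this algebra would satisfy
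\[
1=\lim_km(x\star\mu_k)=m(x)=\lim_km(x\star\mu_k')=0,
\]
which is impossible. The same argument for the opposite quantum group excludes right invariant means.
\end{proof}

\begin{example}
Take $\G_2=\mathbb Z_2$, and let $\G_1$ be the dual of a finite non-abelian group $K$, so that $\A=C(K)*\mathbb C[\mathbb Z_2]$. Then $\WAP(L^1(\G))$ has neither a left nor a right invariant mean. This already happens for $K=S_3$. If $K$ is perfect, for instance $K=A_5$, then $x$ is almost periodic by Theorem~\ref{element}(iii). In this case \eqref{twolimits} and its opposite version show that $\AP(L^1(\G))$ has no one-sided invariant mean either.
\end{example}

The underlying fixed point theorem fails even in Hilbert space.

\begin{corollary}
Suppose that $\G_1$ is not a group.
\begin{enumerate}[{\rm (i)}]
\item The formula $\mu\cdot\xi=\pi(\mu)\xi+c(\mu)$ defines an action of the semigroup $P$ on $H$ by affine non-expansive maps. It has bounded orbits and no fixed point.
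\item For every $\delta>0$, $x$ is a coefficient of a unital representation of $L^1(\G)$ on a Hilbert space of norm at most $1+\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{cocycle}, the formula defines an action with bounded orbits. If $\xi$ were fixed, we would have $\mu(x)=\langle\xi,\Omega\rangle-\langle\xi,\pi(\mu)^*\Omega\rangle$ for all $\mu\in P$. Taking $\mu=\mu_k$ and $\mu=\mu_k'$ and using \eqref{decayeq}, we would get $1=\langle\xi,\Omega\rangle=0$. For (ii), use
\[
\mu\longmapsto\begin{pmatrix}\pi(\mu)&\frac{\delta}{9}c(\mu)\\0&\mu(1)\end{pmatrix}.\qedhere
\]
\end{proof}

Thus contractivity cannot be relaxed in the Hilbert space argument of \cite{DD}. Part (i) should also be compared with \cite[Proposition 2.3]{Ver12}, where a cocycle is shown to be trivial under a stronger, Hilbert module notion of boundedness.

\begin{remark}
In \cite{Daws}, the weakly almost periodic compactification is described both by separate continuity of the co-multiplication and by the condition $y,y^*y,yy^*\in\WAP(M_*)$. By \cite[Proposition 3.9]{FKV}, the first description gives $\WB(M_*)$. Every element of this $C^*$-algebra satisfies the second condition. Theorem~\ref{main} therefore answers the question in \cite[Section 7]{Daws} negatively under either description, and disproves the conjecture in the closing remarks of \cite{FVK}.
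\end{remark}

\section{Free orthogonal, unitary and permutation quantum groups}

The obstruction of Section~\ref{free} can be pulled back along homomorphisms. We keep the notation of that section.

\begin{proposition}\label{pullback}
Let $\HH$ be a unimodular discrete quantum group with Hopf $*$-algebra $\mathcal B$, and let $\rho:\mathcal B\to\A$ be a morphism of Hopf $*$-algebras. Suppose that, for some representation $v$ of $\widehat\HH$, the representation $\rho(v)=(\id\otimes\rho)(v)$ contains a two-letter word $ab$ with $a\in Q$. Then $\WB(L^1(\HH))$ has neither a left nor a right invariant mean. Under the hypotheses of Theorem~{\rm\ref{element}(iii)}, the same is true of $\AP(L^1(\HH))$.
\end{proposition}

\begin{proof}
The formula $\theta(y)_w=y_{\rho(w)}$ defines a normal unital $*$-homomorphism $\theta:M\to L^\infty(\HH)$ which intertwines the co-multiplications. Hence
\[
\theta(x)\star\nu=\theta\bigl(x\star(\nu\circ\theta)\bigr)\qquad(\nu\in L^1(\HH)).
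\]
So $\theta(x)$ is weakly almost periodic, and it is almost periodic if $x$ is. The map $\theta\otimes\theta$ sends $\mathcal S(M)$ into $\mathcal S(L^\infty(\HH))$ and is contractive for $|\cdot|$. The proof of Theorem~\ref{element}(ii) and Proposition~\ref{criterion} therefore give $\theta(x)\in\WB(L^1(\HH))$.

The representation $\rho(v^{\otimes k})$ contains $(ab)^k$, and $\rho(\bar v^{\otimes k})$ contains $(\bar b\bar a)^k$. Unit vectors in these subrepresentations define normal states $\nu_k,\nu_k'$ of $L^\infty(\HH)$ such that $\nu_k\circ\theta$ and $\nu_k'\circ\theta$ are supported on these two words. By \eqref{twolimits}, $\theta(x)\star\nu_k\to1$ and $\theta(x)\star\nu_k'\to0$ in norm. This excludes left invariant means.

The opposite quantum groups satisfy the same hypothesis, since $\rho(\bar v)$ contains $\bar b\bar a$, whose reverse begins with $\bar a\in Q$. This excludes right invariant means.
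\end{proof}

Recall from \cite{Wang95,Wang98} that the Hopf $*$-algebra of $U_N^+$ is the universal unital $*$-algebra generated by the entries of an $N\times N$ matrix $v$ such that $v$ and $\bar v$ are unitary. For $O_N^+$ one requires in addition that the entries be self-adjoint. For $S_N^+$ they are required to be projections, mutually orthogonal and with sum $1$ in each row and each column. The discrete duals of all three are unimodular.

\begin{theorem}\label{freeqg}
Let $\HH$ be the dual of $O_N^+$, $U_N^+$ or $S_N^+$. The following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\HH$ is amenable.
\item $\WAP(L^1(\HH))$ has a left or a right invariant mean.
\item $\WB(L^1(\HH))$ has a left or a right invariant mean.
\item $N\le2$, $N=1$ or $N\le4$, respectively.
\end{enumerate}
For $O_N^+$ and $U_N^+$, these conditions are also equivalent to the existence of a left or a right invariant mean on $\AP(L^1(\HH))$.
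\end{theorem}

\begin{proof}
In the cases listed in (iv), the compact quantum group is co-amenable \cite{Ban97,Ban99}, so its dual is amenable \cite{BT}. An invariant mean on $L^\infty(\HH)$ restricts to each of the spaces in the statement. Thus (iv)$\Rightarrow$(i)$\Rightarrow$(ii)$\Rightarrow$(iii).

Suppose that (iv) fails. We apply Proposition~\ref{pullback} with $\G_2=\mathbb Z_2$, whose only letter is a self-adjoint unitary $b$.

For $O_N^+$ and $U_N^+$, take $\widehat{\G_1}=O_2^+$, with fundamental representation $a$. This quantum group has exactly one irreducible representation of each dimension \cite{Ban96}. So $a\in Q$, and the hypotheses of Theorem~\ref{element}(iii) hold. The universal properties give morphisms $\rho$ with
\[
\rho(v)=a\oplus b\oplus1_{N-3}\quad\text{for }O_N^+,
\qquad
\rho(v)=(a\otimes b)\oplus1_{N-2}\quad\text{for }U_N^+.
\]
The word $ab$ occurs in $\rho(v\otimes v)$ in the first case, and in $\rho(v)$ in the second.

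For $S_N^+$ with $N\ge5$, take $\widehat{\G_1}=S_3$ and note that $\widehat{\G_2}=S_2$. Let $\rho(v)$ be the direct sum of the permutation representations of $S_3$ and $S_2$ and of $1_{N-5}$. It contains $b$ and the two-dimensional irreducible representation $a$ of $S_3$. So $\rho(v\otimes v)$ contains $ab$.
\end{proof}

\section{Entangled double limits and a quantum Ryll-Nardzewski theorem}

In this section $\G$ is an arbitrary discrete quantum group, not necessarily unimodular. We call a linear map on $M$ \emph{finitely supported} if it depends on only finitely many of the components $y_w$.

\begin{definition}\label{ent}
Let $K$ be a Hilbert space with a unit vector $\zeta$. Let $\Phi_i,\Psi_j:M\to B(K)$, for $i,j\ge1$, be finitely supported completely positive contractions such that $\Phi_i(M)$ commutes with $\Psi_j(M)$ for all $i,j$. The formula
\[
\omega_{ij}(a\otimes b)=\langle\Phi_i(a)\Psi_j(b)\zeta,\zeta\rangle
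\]
defines normal positive contractive functionals on $M\vn M$. We call $(\omega_{ij})$ an \emph{entangled array}. We say that $X\in M\vn M$ is \emph{stable} if
\[
\lim_{i\to\mathcal U}\lim_{j\to\mathcal V}\omega_{ij}(X)
=\lim_{j\to\mathcal V}\lim_{i\to\mathcal U}\omega_{ij}(X)
\]
for all entangled arrays and all free ultrafilters $\mathcal U,\mathcal V$ on $\mathbb N$. Put
\[
\WE(M_*)=\{y\in M:\Gamma(y)\text{ is stable}\}.
\]
\end{definition}

The definition is symmetric in the two tensor factors, so it gives the same space for the opposite quantum group.

Following \cite{Kuz}, a representation $\varrho$ of $M_*$ on a Banach space $V$ is called \emph{$\ell_2$-bounded} if there is a constant $C$ such that
\[
\|[\varrho(\mu_{kl})]\|_{B(\ell^2_n(V))}\le C\,\|y\mapsto[\mu_{kl}(y)]\|_{cb}
\qquad(n\ge1,\ [\mu_{kl}]\in M_n(M_*)).
\]
If $V$ is a Hilbert space, this is complete boundedness, and it holds for unitary representations. The means in \cite{Kuz} are constructed for reflexive $V$ and $C=1$, under the further assumption that $\varrho$ has an isometric generator.

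\begin{proposition}\label{contains}
$\WE(M_*)$ is a closed self-adjoint $M_*$-sub-bimodule of $\WAP(M_*)$. It contains
\begin{enumerate}[{\rm (i)}]
\item every $y$ with $\Gamma(y)\in M\otimes_{\min}M$, that is, every completely almost periodic element in the sense of \cite{Run11}, and in particular $1$;
\item every coefficient of an $\ell_2$-bounded representation of $M_*$ on a reflexive space, and in particular the Eberlein algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
The stable elements form a norm closed self-adjoint subspace. Up to a norm null sequence, every bounded sequence in $M_*$ is a linear combination of four sequences of finitely supported positive contractive functionals. Hence the case $K=\mathbb C$ of Definition~\ref{ent} is Grothendieck's criterion, and $\WE(M_*)\subseteq\WAP(M_*)$.

Let $\mu$ be a finitely supported state and put $S(y)=y\star\mu$. Then $\Gamma(y\star\mu)=(S\otimes\id)\Gamma(y)$, and replacing $\Phi_i$ by $\Phi_i\circ S$ gives another entangled array. By linearity, density and symmetry, $\WE(M_*)$ is a bimodule.

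Iterated limits can be interchanged for the pairing of a bounded sequence in a reflexive space with a bounded sequence in its dual. Since $\omega_{ij}(a\otimes b)=\langle\Psi_j(b)\zeta,\Phi_i(a^*)\zeta\rangle$, elementary tensors are stable. This proves (i).

For (ii), let $\mu(y)=\langle\varrho(\mu)\xi,\eta\rangle$ with $\xi\in V$ and $\eta\in V^*$. Choose an orthonormal basis $(e_k)$ of $K$ with $e_0=\zeta$, and put
\[
\mu^i_{kl}=\langle\Phi_i(\cdot)e_l,e_k\rangle,
\qquad
\nu^j_{kl}=\langle\Psi_j(\cdot)e_l,e_k\rangle .
\]
Then $\omega_{ij}=\sum_k\mu^i_{0k}\otimes\nu^j_{k0}$, the sum converging in a finite-dimensional space. Thus
\[
\omega_{ij}(\Gamma(y))=\sum_k\bigl\langle\varrho(\nu^j_{k0})\xi,\varrho(\mu^i_{0k})^*\eta\bigr\rangle .
\]
Apply $\ell_2$-boundedness to the finite compressions of $\Psi_j$ and $\Phi_i$. It shows that $(\varrho(\nu^j_{k0})\xi)_k$ has norm at most $C\|\xi\|$ in $\ell^2(V)$, and that $(\varrho(\mu^i_{0k})^*\eta)_k$ has norm at most $C\|\eta\|$ in $\ell^2(V^*)$. Since $\ell^2(V)$ is reflexive, $\Gamma(y)$ is stable.
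\end{proof}

Entanglement imposes no extra condition when the blocks of $M$ have bounded size. The commutative case of the next result is a variant of the preservation of stability under randomization \cite{BK}.

\begin{proposition}\label{subhom}
If the irreducible representations of $\widehat\G$ have bounded dimension, then $\WE(M_*)=\WAP(M_*)$.
\end{proposition}

\begin{proof}
Here $M$ is a finite direct sum of algebras $M_n\otimes\ell^\infty(S)$. Choose a linear basis of each $M_n$ consisting of projections. Each basis element $e$ gives a completely positive contraction $\kappa:\ell^\infty(S)\to M$, $\kappa(g)=e\otimes g$. For $y\in\WAP(M_*)$, the element $\Gamma(y)$ is a finite sum of terms $(\kappa\otimes\kappa')(f)$ with $f\in\ell^\infty(S\times T)$. Using the dual bases, we can write $f(s,t)=(\mu_s\star\nu_t)(y)$ for bounded families $(\mu_s),(\nu_t)$ in $M_*$. So $f$ satisfies the double limit condition. By \cite{Gro}, it extends to $\beta S\times\beta T$ in such a way that $t\mapsto f(\cdot,t)\in C(\beta S)$ and $s\mapsto f(s,\cdot)\in C(\beta T)$ are weakly continuous.

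After composing with $\kappa$ and $\kappa'$, it suffices to treat $f$ and maps $\Phi_i,\Psi_j$ defined on $\ell^\infty(S)$ and $\ell^\infty(T)$. Let $\Phi=\lim_{\mathcal U}\Phi_i$ and $\Psi=\lim_{\mathcal V}\Psi_j$, pointwise in the weak operator topology. Define positive Radon measures $\lambda_i,\lambda$ on $\beta S\times\beta T$ by
\[
\int a\otimes b\,d\lambda_i=\langle\Phi_i(a)\Psi(b)\zeta,\zeta\rangle,
\qquad
\int a\otimes b\,d\lambda=\langle\Phi(a)\Psi(b)\zeta,\zeta\rangle .
\]
Then $\lambda_i\to\lambda$ weak$^*$ along $\mathcal U$. The second marginals of all these measures are dominated by $\nu=\langle\Psi(\cdot)\zeta,\zeta\rangle$. Since $\Phi_i$ is finitely supported, $\lim_{j\to\mathcal V}\omega_{ij}(f)=\int f\,d\lambda_i$.

A Radon measure on a weakly compact subset of a Banach space has norm separable support \cite{Lin}. We apply this to the image of $\nu$ under $t\mapsto f(\cdot,t)$. By the theorems of Pettis and Lusin, for each $\delta>0$ this map is norm continuous on a compact set $D\subseteq\beta T$ with $\nu(\beta T\setminus D)<\delta$. So $f$ is jointly continuous on $\beta S\times D$. In particular, $f$ is $\lambda$-measurable.

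Choose $g\in C(\beta S\times\beta T)$ which agrees with $f$ on $\beta S\times D$ and satisfies $\|g\|_\infty\le\|f\|_\infty$. The integral of $|f-g|$ against $\lambda$ and against each $\lambda_i$ is at most $2\delta\|f\|_\infty$. As $\delta$ is arbitrary,
\[
\lim_{i\to\mathcal U}\lim_{j\to\mathcal V}\omega_{ij}(f)=\lim_{i\to\mathcal U}\int f\,d\lambda_i=\int f\,d\lambda .
\]
By symmetry, the other iterated limit has the same value.
\end{proof}

We turn to the construction of the mean. Like the original argument of Ryll-Nardzewski, it is probabilistic. We let a random walk run on one tensor factor and cancel its first $i$ steps from the other.

Let $v$ be a representation of $\widehat\G$, and let $\bar v$ denote a unitary conjugate of $v$. A normalized solution of the conjugate equations \cite{NT} is an invariant unit vector $t\in H_{\bar v}\otimes H_v$ of full Schmidt rank. For $a\in B(H_{\bar v})$, define $\varphi_a\in\A$ by
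\[
\varphi_a(y)=\langle(a\otimes y_v)t,t\rangle .
\]
Then $\varphi=\varphi_1$ is a state. Since $t$ has full Schmidt rank, every coefficient $\omega^v_{\xi,\eta}$ is of the form $\varphi_a$.

\begin{lemma}\label{liouville}
If $y\in\WE(M_*)$ and $\varphi\star y=y$, then $\mu\star y=\mu(1)y$ for every coefficient $\mu$ of $v$.
\end{lemma}

\begin{proof}
It suffices to treat $\mu=\varphi_a$ with $0\le a\le1$. Let $K$ be the infinite tensor product of copies $H_{\bar v}^{(k)}\otimes H_v^{(k)}$, $k\ge1$, of $H_{\bar v}\otimes H_v$ along the vector $t$. Let $\zeta=t\otimes t\otimes\cdots$. For $z\in M$, put
\[
\begin{aligned}
\Phi_i^a(z)&=a\otimes z_{\bar v^{\otimes i}}
&&\text{acting on }H_{\bar v}^{(i+1)}\otimes H_{\bar v}^{(i)}\otimes\dots\otimes H_{\bar v}^{(1)},\\
\Psi_j(z)&=z_{v^{\otimes j}}
&&\text{acting on }H_v^{(1)}\otimes\dots\otimes H_v^{(j)}.
\end{aligned}
\]
These maps define an entangled array $(\omega^a_{ij})$, and
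\[
\omega_{ij}^a(\Gamma(y))=\bigl\langle(a\otimes y_{\bar v^{\otimes i}\otimes v^{\otimes j}})\zeta,\zeta\bigr\rangle .
\]

Suppose that $j>i$. With the legs ordered as above, the first $i$ copies of $t$ are nested, so they form an invariant unit vector $t_i$ of $\bar v^{\otimes i}\otimes v^{\otimes i}$. Thus $\xi\mapsto t_i\otimes\xi$ is an intertwiner, and
\[
y_{\bar v^{\otimes i}\otimes v^{\otimes j}}(t_i\otimes\xi)=t_i\otimes y_{v^{\otimes(j-i)}}\xi
\qquad(\xi\in H_v^{\otimes(j-i)}).
\]
Using $\varphi\star y=y$, we conclude that
\[
\omega_{ij}^a(\Gamma(y))=\bigl(\varphi_a\star\varphi^{\star(j-i-1)}\bigr)(y)=\varphi_a(y).
\]

If $j\le i$, then $a$ is the only operator acting on the $(i+1)$-th copy of $H_{\bar v}\otimes H_v$, and therefore $\omega^a_{ij}=\varphi_a(1)\omega^1_{ij}$. Stability of $\Gamma(y)$ for the two arrays $(\omega^a_{ij})$ and $(\omega^1_{ij})$ now gives
\[
\varphi_a(y)=\lim_j\lim_i\omega^a_{ij}(\Gamma(y))
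=\varphi_a(1)\lim_j\lim_i\omega^1_{ij}(\Gamma(y))
=\varphi_a(1)\varphi(y).
\]

For $\nu\in M_*$, the element $y\star\nu$ satisfies the same hypotheses as $y$. Hence
\[
\nu(\varphi_a\star y)=\varphi_a(y\star\nu)=\varphi_a(1)\varphi(y\star\nu)=\varphi_a(1)\nu(y).\qedhere
\]
\end{proof}

\begin{theorem}\label{RN}
For every discrete quantum group $\G$, the space $\WE(L^1(\G))$ has an invariant mean $m$. It is the only left invariant mean and the only right invariant mean. For each $y\in\WE(L^1(\G))$, the element $m(y)1$ is the unique scalar in the norm closure of $P\star y$, and also in that of $y\star P$.
\end{theorem}

\begin{proof}
Let $y\in\WE(M_*)$, and let $C$ be the norm closure of $P\star y$. By Proposition~\ref{contains}, $C$ is a weakly compact convex subset of $\WE(M_*)$ with $P\star C\subseteq C$. For a representation $v$, put
\[
C_v=\{z\in C:\mu\star z=\mu(1)z\text{ for every coefficient }\mu\text{ of }v\}.
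\]
By the Markov-Kakutani theorem, $z\mapsto\varphi\star z$ has a fixed point in $C$, where $\varphi$ is the state associated with $v$ above. By Lemma~\ref{liouville}, $C_v$ is non-empty. These sets are weakly closed and $C_{v\oplus w}\subseteq C_v\cap C_w$, so they have a common point $z$. Applying $\epsilon$ to $\mu\star z=\mu(1)z$ gives $\mu(z)=\mu(1)\epsilon(z)$ for all $\mu\in\A$. Thus $z$ is a scalar. Passing to the opposite quantum group, we see that the closure of $y\star P$ also contains a scalar.

The rest of the argument is classical. If $\|\mu\star y-s1\|<\delta$ and $\|y\star\nu-s'1\|<\delta$ with $\mu,\nu\in P$, then $\mu\star y\star\nu$ is within $\delta$ of both $s1$ and $s'1$. Hence each of the two closures contains exactly one scalar, and it is the same for both. Call it $m(y)1$.

Clearly $m$ is homogeneous, $|m(y)|\le\|y\|$ and $m(1)=1$. For $\mu\in P$, the inclusions $P\star(\mu\star y)\subseteq P\star y$ and $(y\star\mu)\star P\subseteq y\star P$ give $m(\mu\star y)=m(y)=m(y\star\mu)$. To prove additivity, take $y,y'\in\WE(M_*)$ and $\delta>0$. Choose $\mu\in P$ with $\|\mu\star y-m(y)1\|<\delta$. Since $m(\mu\star y')=m(y')$, there is $\nu\in P$ with $\|\nu\star\mu\star y'-m(y')1\|<\delta$. Then
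\[
\|\nu\star\mu\star(y+y')-(m(y)+m(y'))1\|<2\delta,
\]
so $m(y+y')=m(y)+m(y')$.

Finally, a left invariant mean is constant on the closure of $y\star P$, and a right invariant mean is constant on the closure of $P\star y$. Either one therefore equals $m$.
\end{proof}

Combining Theorem~\ref{RN} with Propositions~\ref{contains} and~\ref{subhom} gives the following.

\begin{corollary}
Let $\G$ be a discrete quantum group. There is an invariant mean on the closed bimodule generated by the completely almost periodic elements and the coefficients of all $\ell_2$-bounded representations of $L^1(\G)$ on reflexive spaces. If $L^\infty(\G)$ is subhomogeneous, then $\WAP(L^1(\G))$ has a unique invariant mean.
\end{corollary}

\begin{remark}
Suppose that $\G_1$ is not a group. By \eqref{twolimits} and Theorem~\ref{RN}, the projection $x$ of Section~\ref{free} does not belong to $\WE(M_*)$. In general, therefore, neither almost periodicity nor the Bessel conditions imply the double limit property for entangled arrays.
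\end{remark}

\begin{thebibliography}{99}

\bibitem{Ban96} T. Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{322} (1996), 241--244.

\bibitem{Ban97} T. Banica, \emph{Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. \textbf{190} (1997), 143--172.

\bibitem{Ban99} T. Banica, \emph{Symmetries of a generic coaction}, Math. Ann. \textbf{314} (1999), 763--780.

\bibitem{BT} E. B\'edos and L. Tuset, \emph{Amenability and co-amenability for locally compact quantum groups}, Internat. J. Math. \textbf{14} (2003), 865--884.

\bibitem{BK} I. Ben Yaacov and H. J. Keisler, \emph{Randomizations of models as metric structures}, Confluentes Math. \textbf{1} (2009), 197--223.

\bibitem{BC} M. Brannan and B. Collins, \emph{Highly entangled, non-random subspaces of tensor products from quantum groups}, Comm. Math. Phys. \textbf{358} (2018), 1007--1025.

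\bibitem{DD} B. Das and M. Daws, \emph{Quantum Eberlein compactifications and invariant means}, Indiana Univ. Math. J. \textbf{65} (2016), 307--352.

\bibitem{Daws} M. Daws, \emph{Non-commutative separate continuity and weakly almost periodicity for Hopf von Neumann algebras}, J. Funct. Anal. \textbf{269} (2015), 683--704.

\bibitem{DR} C. F. Dunkl and D. E. Ramirez, \emph{Weakly almost periodic functionals on the Fourier algebra}, Trans. Amer. Math. Soc. \textbf{185} (1973), 501--514.

\bibitem{FVK} R. Faal, H. R. Ebrahimi Vishki and A. A. Khosravi, \emph{Invariant mean on weakly almost periodic functionals over a Hopf-von Neumann algebra}, arXiv:2611.00431.

\bibitem{FKV} R. Faal, A. A. Khosravi and H. R. Ebrahimi Vishki, \emph{Noncommutative weak almost periodicity and left uniform continuity over locally compact quantum groups}, arXiv:2611.07168.

\bibitem{Gro} A. Grothendieck, \emph{Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux}, Amer. J. Math. \textbf{74} (1952), 168--186.

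\bibitem{Kuz} Y. Kuznetsova, \emph{Invariant means on subspaces of quantum weakly almost periodic functionals}, arXiv:2206.12591.

\bibitem{Lin} J. Lindenstrauss, \emph{Weakly compact sets---their topological properties and the Banach spaces they generate}, Symposium on Infinite-Dimensional Topology, Ann. of Math. Studies \textbf{69}, Princeton Univ. Press, 1972, 235--273.

\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es \textbf{20}, Soc. Math. France, 2013.

\bibitem{Run09} V. Runde, \emph{Uniform continuity over locally compact quantum groups}, J. London Math. Soc. \textbf{80} (2009), 55--71.

\bibitem{Run11} V. Runde, \emph{Completely almost periodic functionals}, Arch. Math. \textbf{97} (2011), 325--331.

\bibitem{RN} C. Ryll-Nardzewski, \emph{On fixed points of semigroups of endomorphisms of linear spaces}, Proc. Fifth Berkeley Sympos. Math. Statist. Probab., Vol. II, Part 1, Univ. California Press, 1967, 55--61.

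\bibitem{Ver04} R. Vergnioux, \emph{$K$-amenability for amalgamated free products of amenable discrete quantum groups}, J. Funct. Anal. \textbf{212} (2004), 206--221.

\bibitem{Ver12} R. Vergnioux, \emph{Paths in quantum Cayley trees and $L^2$-cohomology}, Adv. Math. \textbf{229} (2012), 2686--2711.

\bibitem{Wang95} S. Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. \textbf{167} (1995), 671--692.

\bibitem{Wang98} S. Wang, \emph{Quantum symmetry groups of finite spaces}, Comm. Math. Phys. \textbf{195} (1998), 195--211.

\end{thebibliography}

\end{document}
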